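\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Fl{\F_\ell}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\cS{\mathcal{S}}
\def\q{\mathfrak{q}}
\def\QQ{\mathfrak{Q}}
\def\bk{\mathbf{k}}
\def\ba{\mathbf{a}}
\def\bT{\mathbf{T}}
\def\bmu{\boldsymbol{\mu}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\inv{\mathrm{inv}}
\def\rk{\mathrm{rk}}
\def\rank{\mathrm{rank}\,}

\title[Diophantine stability in solvable extensions]
{Diophantine stability in solvable extensions of number fields}
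\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and $G$ a nontrivial
finite solvable group. Under a condition on the $\ell$-adic representation of
$A$ for each prime $\ell$ dividing $|G|$, we construct infinitely many Galois
extensions $N/K$ with group $G$ such that $A(N)=A(K)$. Nothing is assumed about
the rank or the Selmer groups of $A$, and every number field carries abelian
varieties that satisfy the condition for all $\ell$.

For instance, every finite solvable group is the Galois group of an extension
of $\Q(\sqrt{-3})$ over which neither the curve $y^3=10(x^4+x+1)$ nor its
Jacobian acquires a new point. We also show that the lower bound of Mazur and
Rubin for Selmer ranks in extensions of degree $2p^n$ is sharp for every
$p$-group with an involution.
\end{abstract}

\maketitle

\section*{Introduction}

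By a theorem of Shafarevich, every finite solvable group is a Galois group over
every number field $K$. His construction gives no information about the
rational points that a given variety gains in the resulting field. Following
Mazur and Rubin \cite{MRds}, call an abelian variety $A/K$
{\em diophantine-stable} for $N/K$ if $A(N)=A(K)$. The problem considered here
is whether a prescribed solvable group can be realized by an extension for which
a prescribed abelian variety is diophantine-stable.

Most earlier work concerns abelian groups. Mazur and Rubin \cite{MRds} treat
cyclic groups of order $\ell^n$, for a set of primes $\ell$ of positive density,
when $A$ is simple and its endomorphisms are defined over $K$. Smith
\cite{smith} determines the distribution of Selmer coranks in many families of
twists of prime degree, and Fischer and Nordentoft \cite{FN} obtain rank
stability in abelian extensions of $\Q$ from the nonvanishing of $L$-values.
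For nonabelian groups the closest results are those of Pathak and Ray, who treat
certain metabelian groups \cite{PR1} and $\ell$-groups \cite{PR2}, for $\ell\ge5$
and elliptic curves over $\Q$ whose $\ell$-Selmer group vanishes. Their method
propagates this vanishing through an $\ell$-extension. A solvable tower has
layers at different primes, and the $\ell$-Selmer group at the bottom of an
$\ell$-layer need not vanish.

Our main result, Theorem \ref{main}, solves the problem for all solvable groups
$G$, for abelian varieties of any dimension and rank that satisfy a hypothesis
$(H_\ell)$ at the primes dividing $|G|$. Some hypothesis is to be expected,
because a self-dual Galois representation may be forced by parity to have a
nonzero Selmer group. We show in Theorem \ref{rel} that under $(H_\ell)$, an
$\ell$-layer can be chosen so that the only new Selmer classes are of the kind
that parity could force.

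The proof is a descent on the Selmer rank. Starting from any solution, we twist
one chief factor by the $2^k$ subset sums of $k$ cohomology classes. We arrange
that the matrices presenting the Selmer groups barely move, so that no rank goes
up. If no rank went down, a certain $k$-th difference would vanish. Reciprocity
expresses that difference through Frobenius elements at the newly ramified
primes, and we choose these so that it does not vanish. Comparing Selmer groups
along a cube of twists is an idea of Smith \cite{smith}. To carry the twisted
solutions through the higher layers of the group, we rework Shafarevich's
shrinking process \cite[\S9.6]{NSW} so that it preserves the $k$-th difference.
(Demeio \cite{demeio} has used Smith's combinatorics to avoid shrinking in the
Grunwald problem.)

The results are stated in \S\ref{setting} and applied in \S\ref{apps}. The
shrinking process occupies \S\ref{poly} and \S\ref{nilp}, the descent step is in
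\S\ref{twist}, and the proofs are completed in \S\ref{proofs}.

\section{Setting and main theorem}
\label{setting}

Fix a number field $K$, with absolute Galois group $G_K$, and a nonzero abelian
variety $A/K$. For a prime $\ell$ let $\G_\ell$ be the image of $G_K$ in the
automorphism group of the Tate module $T_\ell A$, and let
$V_\ell A=T_\ell A\otimes\Q$. The $\Z_\ell$-span of $\G_\ell$ in
$\End(T_\ell A)$ has an involution given by
$g^*=\chi_{\mathrm{cyc}}(g)g^{-1}$, the adjoint for the Weil pairing of any
polarization.

\begin{defn}
We say that $A$ satisfies $(H_\ell)$ if
\begin{enumerate}
\item[(a)] some element of $G_{K(\bmu_\ell)}$ fixes no nonzero point of
$A[\ell]$, and
\item[(b)] in case $\ell=2$, the $\Z_2$-span of $\G_2$ has a central element
$u$ with $u+u^*=1$.
\end{enumerate}
\end{defn}

\begin{thm}
\label{main}
Let $G$ be a nontrivial finite solvable group, and suppose that $A$ satisfies
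$(H_\ell)$ for every prime $\ell$ dividing $|G|$. Let $S$ be a finite set of
places of $K$. Then there are infinitely many Galois extensions $N/K$, split
completely at $S$, with $\Gal(N/K)\cong G$ and
$$
A(N)=A(K).
$$
\end{thm}

Theorem \ref{main} will be deduced from a statement about a single layer. Write
$h_f(W)$ for the dimension of the Bloch--Kato Selmer group $H^1_f$ of an
$\ell$-adic Galois representation $W$ \cite{BK}. Call $W$ {\em symplectic} if it
has an equivariant nondegenerate alternating pairing with values in the first
Tate twist of the coefficient field. By Faltings \cite{faltings}, $V_\ell A$ is
semisimple with commutant $\End_K(A)\otimes\Q_\ell$.

\begin{thm}
\label{rel}
Suppose $A$ satisfies $(H_\ell)$. Let $G$ be a finite group, $P$ a normal
$\ell$-subgroup, and $\varphi_0:G_K\to G$ a homomorphism that is surjective
modulo $P$ and whose kernel maps onto $\G_\ell$. Let $S$ be a finite set of
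places of $K$. Then there is a surjective homomorphism $\varphi:G_K\to G$ such
that:
\begin{enumerate}
\item $\varphi\equiv\varphi_0$ modulo $P$, and $\varphi$ is $P$-conjugate to
$\varphi_0$ on each decomposition group above $S$;
\item $\ker\varphi$ maps onto $\G_\ell$;
\item if $V$ is an irreducible constituent of $V_\ell A\otimes\bar\Q_\ell$, $\rho$
is an irreducible representation of $G$ nontrivial on $P$, and
$W=V\otimes(\rho\circ\varphi)$, then $h_f(W)\le1$, and $h_f(W)=0$ unless $W$ is
symplectic.
\end{enumerate}
\end{thm}

\begin{rem}
Condition (a) supplies primes at which $A[\ell]$ has no local cohomology, as in
\cite{MRds}. For odd $\ell$ it holds whenever $-1\in\G_\ell$. For an elliptic
curve it says that there is no point of order $\ell$ over $K(\bmu_\ell)$, since
a subgroup of $\mathrm{SL}_2(\Fl)$ consisting of unipotent elements has a
nonzero fixed vector.
\end{rem}

\begin{rem}
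Condition (b) implies that the center of $\End_K(A)\otimes\Q$ is a product of CM
fields (see \S\ref{proofs}). Thus for $|G|$ even, Theorem \ref{main} says
nothing about elliptic curves with $\End_K(E)=\Z$. Its conclusion is expected to
fail for some of them, since there are curves all of whose quadratic twists
have root number $-1$ \cite{DD}. We do not determine exactly which pairs $(A,G)$
admit a stable extension.
\end{rem}

\section{Applications}
\label{apps}

The following lemma lets us verify $(H_\ell)$ without computing $\G_\ell$.

\begin{lem}
\label{aut}
Let $p\ne\ell$ be an odd prime and $\zeta$ a $K$-automorphism of $A$ with
$1+\zeta+\dots+\zeta^{p-1}=0$. If some $g\in G_{K(\bmu_\ell)}$ acts on $T_\ell A$
as $\zeta$, then $A$ satisfies $(H_\ell)$.
\end{lem}

\begin{proof}
The element $1-\zeta$ is a unit of $\Z_\ell[\zeta]$, which gives (a). If
$\ell=2$ then $\chi_{\mathrm{cyc}}(g)\in\Z_2^\times$ has odd order, so
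$\zeta^*=\zeta^{-1}$, and $u=(1-\zeta)^{-1}$ satisfies (b).
\end{proof}

\subsection{Cyclic covers of the line}

\begin{cor}
\label{super}
Let $p$ be an odd prime with $\bmu_p\subset K$. Let $f\in K[x]$ be monic and
separable of degree $d\ge2$ prime to $p$, with a $d$-cycle in its Galois group.
Let $v_1,v_2\nmid p$ be primes of different residue characteristics at which $f$
is integral with separable reduction, and let $c\in K^\times$ have valuation
prime to $p$ at both. Let $X$ be the smooth projective curve $y^p=cf(x)$ and $J$
its Jacobian. Then every nontrivial finite solvable group is the Galois group of
infinitely many extensions $N/K$ with $J(N)=J(K)$ and $X(N)=X(K)$.
\end{cor}

\begin{proof}
For $\ell\ne p$ choose $v_i\nmid\ell$. The curve $y^p=f(x)$ has good reduction
at $v_i$, so inertia at $v_i$ acts on $T_\ell J$ through a surjection onto the
group $\langle\zeta\rangle$ of covering transformations. Lemma \ref{aut} gives
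$(H_\ell)$. The module $J[p]$ has a filtration with quotients $J[1-\zeta]$, which
is the sum-zero part of the permutation module $\F_p^d$ on the roots of $f$
\cite[\S3]{schaefer}. A $d$-cycle fixes no nonzero vector there, so $(H_p)$
holds. Now apply Theorem \ref{main}, and embed $X$ in $J$ using its point at
infinity.
\end{proof}

\begin{exa}
The polynomial $x^4+x+1$ has discriminant $229$ and Galois group $S_4$ over
$\Q(\sqrt{-3})$. So Corollary \ref{super} applies to the genus $3$ curve
$y^3=10(x^4+x+1)$ over that field.
\end{exa}

\subsection{Twists of an arbitrary abelian variety}

\begin{cor}
Let $B/K$ be a nonzero abelian variety, and $K'/K$ a cyclic extension of odd
prime degree $p$, ramified at two primes of good reduction with different
residue characteristics. Let $A$ be the kernel of the trace map
$\mathrm{Res}_{K'/K}B\to B$. Then the conclusion of Theorem \ref{main} holds for
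every nontrivial solvable $G$ of order prime to $p$. If $B$ satisfies $(H_p)$,
it holds for every nontrivial solvable $G$.
\end{cor}

\begin{proof}
For $\ell\ne p$, inertia at one of the two primes provides the element required
in Lemma \ref{aut}. The module $A[p]$ has a filtration with quotients $B[p]$.
\end{proof}

Taking $p=3$ and an elliptic curve $B$ with no $3$-torsion over $K(\bmu_3)$, we
obtain over every number field an abelian surface that satisfies $(H_\ell)$ for
all $\ell$.

\subsection{Extensions of degree twice a power of $p$}

For an elliptic curve $E$ over a number field $N$, let $\cS_p(E/N)$ be the
Pontryagin dual of the $p^\infty$-Selmer group, tensored with $\Q_p$, and let
$\rk_p(E/N)$ be its dimension.

\begin{thm}
\label{sharp}
Let $p$ be odd, and let $E/K$ be an elliptic curve without complex
multiplication and with no point of order $p$ over $K(\bmu_p)$. Let $K'/K$ be a
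quadratic extension not contained in $K(E[p^\infty])$. Suppose each prime above
$p$ either splits in $K'$ or is a prime of good ordinary reduction. Let $P$ be a
finite $p$-group with an action of a group $\langle c\rangle$ of order $2$, and
$P^+$ the subgroup fixed by $c$. Then there is a Galois extension $N/K$ with
group $P\rtimes\langle c\rangle$ and $N^P=K'$, such that
$$
\rk_p(E/N)-\rk_p(E/K')=
\begin{cases}
[P:P^+]-1&\text{if $\rk_p(E/K')$ is odd,}\\
0&\text{if $\rk_p(E/K')$ is even.}
\end{cases}
$$
\end{thm}

\begin{proof}
Apply Theorem \ref{rel} to $\varphi_0:G_K\to\Gal(K'/K)=\langle c\rangle$, with
$S$ containing the primes of bad reduction. These are then unramified in $N/K'$.
Let $\Xi$ be the set of irreducible characters $\chi$ of $P$ with
$\chi^c=\bar\chi$. In this situation Mazur and Rubin
\cite[Proposition 4.4, Theorem 5.2]{MRgrowth} prove that $\sum_{\chi\in\Xi}\chi$
is the permutation character of $P/P^+$, and that each $\chi\in\Xi$ occurs in
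$\cS_p(E/N)$ with multiplicity congruent to $\rk_p(E/K')$ modulo $2$.

Let $\chi$ be a nontrivial irreducible character of $P$. It is not real, because
$|P|$ is odd. If $\chi\notin\Xi$, no irreducible representation of
$P\rtimes\langle c\rangle$ above $\chi$ is self-dual, so $\chi$ has multiplicity
$0$ by Theorem \ref{rel}. If $\chi\in\Xi$, then $\chi$ induces irreducibly, so
its multiplicity is at most $1$ and is determined by its parity.
\end{proof}

\section{Polynomial maps and contractions}
\label{poly}

Fix a prime $\ell$ and an integer $k\ge2$. A map from an $\Fl$-vector space to
an abelian group has {\em degree less than $k$} if all its $k$-fold differences
vanish.

\begin{defn}
Let $\mathcal{A}(n,n')$ be the space of $k$-tuples
$\alpha=(\alpha_1,\dots,\alpha_k)$ of $n\times n'$ matrices over $\Fl$. Call
$\alpha$ a {\em contraction} from $n$ to $n'$ if
\begin{equation}
\label{contr}
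\sum_{i=1}^n\alpha_1(i,i_1)\cdots\alpha_k(i,i_k)=
\begin{cases}1&\text{if }i_1=\dots=i_k,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{defn}

The matrices of a contraction have rank $n'$, and a composite of contractions is
a contraction.

\begin{lem}
\label{shrink}
Let $n'\ge1$ and let $Y$ be a finite abelian group. If $n$ is large in terms of
$\ell$, $k$, $n'$ and $|Y|$, then every map $\Psi:\mathcal{A}(n,n')\to Y$ of
degree less than $k$ with $\Psi(0)=0$ vanishes at some contraction.
\end{lem}

\begin{proof}
By the finite unions theorem \cite[\S3.4]{GRS} there is an $n_0$ such that
whenever the nonempty subsets of $\{1,\dots,n_0\}$ are colored by $Y$, there are
$k$ disjoint nonempty sets all of whose nonempty unions have one color. Given
$x_1,\dots,x_{n_0}\in\mathcal{A}(n,n')$, color $I$ by $\Psi(\sum_{i\in I}x_i)$.
The vanishing of a $k$-fold difference at $0$ shows that this common color is
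$0$. Choosing the $x_i$ at random, we see that the zeros of $\Psi$ have density
at least $2^{-n_0}$.

Let $g$ be a nontrivial linear combination of the left sides of \eqref{contr},
$\epsilon$ a character of $Y$, and $e$ a nontrivial character of $\Fl$. Apply
Cauchy--Schwarz once in each variable $\alpha_j$. The resulting $k$-fold
difference removes $\Psi$, and $g$ is $k$-linear, so
$$
\bigl|\mathbf{E}_\alpha\,\epsilon(\Psi(\alpha))\,e(g(\alpha))\bigr|^{2^k}
\le\mathbf{E}_\alpha\,e(g(\alpha)).
$$
Now $g$ is a sum of $n$ copies of one nonzero multilinear form in disjoint sets
of variables. Hence the right side is at most $b^n$, with $b<1$ depending only
on $\ell,k,n'$. By Fourier inversion, the contractions at which $\Psi$ vanishes
have density at least $2^{-n_0}\ell^{-(n')^k}-b^{n/2^k}$, which is positive for
large $n$.
\end{proof}

\section{Nilpotent extensions with a prescribed first layer}
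\label{nilp}

In this section fix integers $c\ge1$ and $k\ge c+3$, and finite Galois
extensions $L\subset L'$ of $K$ with $\bmu_{\ell^c}\subset L$. Put
$\Gamma=\Gal(L/K)$. Fix $\tau\in G_L$, of supernatural order prime to $\ell$,
whose $G_K$-conjugates generate $\Gal(L'/L)$. Then $L'$ is linearly disjoint over
$L$ from every Galois $\ell$-extension of $L$.

Let $S$ be a finite set of places of $K$, containing those above $\ell\infty$
and those ramified in $L'$. Take it so large that every field between $K$ and
$L$ has trivial $S$-class group, and that for each involution $\sigma\in\Gamma$
there is an $S$-unit $\delta\in L$ with $\sigma\delta=-\delta$. Call a prime
outside $S$ {\em admissible} if its Frobenius in $\Gal(L'/K)$ is conjugate to
$\tau$. Admissible primes split completely in $L$. We write $D_v\supset I_v$ for
decomposition and inertia groups.

For finite $\Sigma\supset S$, let $L_\Sigma$ be the maximal elementary abelian
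$\ell$-extension of $L$ unramified outside $\Sigma$. The next lemma is a variant
of Neukirch's construction \cite[(9.5.9)]{NSW}. The symbols $s$ in its proof are
spins in the sense of \cite{FIMR}.

\begin{lem}
\label{spin}
Let $\Sigma\supset S$ be finite, and let $\varepsilon$ be an idele of $L$ whose
components are units above $\Sigma-S$ and are $1$ elsewhere. Let $\tau'\in G_L$
agree with $\tau$ on $L'$ and with the Artin symbol of $\varepsilon^{-1}$ on
$L_\Sigma$. Let $\Omega\supset L'L_\Sigma$ be finite and Galois over $K$. Then
there are primes $\QQ_0,\dots,\QQ_\ell$ of $\bar K$, above distinct primes of
$K$ outside $\Sigma$ and with Frobenius $\tau'$ on $\Omega$, and an element
$\varpi\in L^\times$, such that with $\q_i=\QQ_i\cap L$:
\begin{enumerate}
\item $\varpi$ generates $\q_0\cdots\q_\ell$ in the ring of $S$-integers of $L$;
\item $\varpi/\varepsilon_w$ is an $\ell$-th power in $L_w$ for every $w$ above
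$\Sigma$;
\item $\varpi$ is an $\ell$-th power at $\sigma\q_i$ for all $i$ and all
$\sigma\ne1$ in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider primes $\q$ of $L$ outside $\Sigma$, unramified in $\Omega$ and with
Frobenius $\tau'$ there. By class field theory and the triviality of the
$S$-class group, each has a generator $\varpi_\q$ satisfying (2). If $\q,\q'$
are equal or lie above distinct primes of $K$, define a function
$\Gamma-\{1\}\to\bmu_\ell$ by the power residue symbol
$$
[\q,\q'](\sigma)=\Bigl(\frac{\varpi_\q}{\sigma\q'}\Bigr).
$$
Write such functions additively, and put $y^*(\sigma)=\sigma y(\sigma^{-1})$. The
product formula for the Hilbert symbols of $\varpi_\q$ and $\sigma\varpi_{\q'}$
gives $[\q',\q]=[\q,\q']^*$.

We claim that $s=[\q,\q]$ has the form $y+y^*$. Since $s=s^*$, this is clear for
odd $\ell$. For $\ell=2$ we must check that $s(\sigma)$ is trivial for each
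involution $\sigma$. Put $\nu=\varpi_\q\cdot\sigma\varpi_\q$ and
$b=(\varpi_\q-\sigma\varpi_\q)/\delta$, which lie in $L^\sigma$. Then $\nu$ is a
square above $S$. It is also a square at the other primes dividing $b$, since
there $4\nu\equiv(\varpi_\q+\sigma\varpi_\q)^2$. The product formula for
$(b,\nu)$ over $L^\sigma$ shows that $b$ is a square modulo $\sigma\q$. So is
$\delta$, by the product formula for $(\delta,\sigma\varpi_\q)$. As
$\varpi_\q\equiv b\delta$ modulo $\sigma\q$, the claim follows.

Fix such a $y$ for each $s$ that occurs. We seek $\q_0,\dots,\q_\ell$, indexed
modulo $\ell+1$, with a common value $[\q_i,\q_i]=s$, with
$[\q_i,\q_{i+1}]=-y$, and with $[\q_i,\q_j]=0$ for distinct nonadjacent $i,j$.
Then $\sum_j[\q_j,\q_i]=0$ for all $i$, and $\varpi=\prod_j\varpi_{\q_j}$ is as
required.

Given finitely many of our primes $\q$, above distinct primes of $K$, the Kummer
extensions defined by the conjugates of the $\varpi_\q$ are independent over
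$\Omega$, as their ramification shows. By Chebotarev's theorem there is a new
prime $\q'$ for which all the $[\q,\q']$ take prescribed values. Keep one
partial sequence, initially empty, for each $s$, and choose $\q'$ with the
symbols needed to extend every one of them. Append it to the sequence belonging
to $s=[\q',\q']$. After finitely many steps one sequence is complete.
\end{proof}

Fix an isomorphism $\log:\bmu_\ell\to\Fl$, and use it to regard the Kummer
character of $\varpi$ as a homomorphism $\psi:G_L\to\Fl$.

\begin{defn}
A {\em system of size $n$} is a family of such characters $\psi_{j,i}$, for
$1\le j\le k$ and $1\le i\le n$, obtained by successive applications of Lemma
\ref{spin} in lexicographic order. In each application $\varepsilon=1$, and
$\Sigma$ consists of $S$ and the primes of $K$ used earlier.
\end{defn}

Each member of a system is locally trivial above $S$ and above the primes of all
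the other members. Systems of every size exist: take $\tau'=\tau$.

Let $\cF(n)$ be the free pro-$\ell$ group on the symbols $\sigma e_{j,i}$, for
$\sigma\in\Gamma$, $j\le k$, $i\le n$, with its evident $\Gamma$-action. Put
$\cF^1=\cF(n)$ and $\cF^{\nu+1}=(\cF^\nu)^\ell[\cF^\nu,\cF^1]$, and let
$$
\cF_\nu(n)=\cF^1/\cF^{\nu+1},\qquad Z_\nu(n)=\cF^\nu/\cF^{\nu+1}.
$$
Each $\alpha\in\mathcal{A}(n,n')$ defines a $\Gamma$-homomorphism
$\alpha_*:\cF(n)\to\cF(n')$ by
$e_{j,i}\mapsto\prod_{i'}e_{j,i'}^{\alpha_j(i,i')}$, with exponents taken in
$\{0,\dots,\ell-1\}$. It is surjective if $\alpha$ is a contraction.

The map induced on $Z_\nu$ has degree at most $\nu$ as a function of $\alpha$.
Indeed $Z_{\nu+1}$ is spanned by the images of the bilinear commutator map
$Z_\nu\times Z_1\to Z_{\nu+1}$ and of the $\ell$-th power map
$Z_\nu\to Z_{\nu+1}$. The latter is additive, except that it is quadratic when
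$\ell=2$ and $\nu=1$.

\begin{defn}
A surjection $\Theta:G_K\to\cF_\nu(n)\rtimes\Gamma$ lifting the projection to
$\Gamma$ is a {\em Scholz homomorphism} if
\begin{enumerate}
\item[(S1)] for $v\in S$, the restriction of $\Theta$ to $D_v$ is
$\cF_\nu(n)$-conjugate to the projection to $\Gamma$;
\item[(S2)] every $v\notin S$ at which $\Theta$ ramifies is admissible and has
$\Theta(D_v)=\Theta(I_v)$.
\end{enumerate}
\end{defn}

By Shapiro's lemma, a system of size $n$ gives a homomorphism
$\Theta_1:G_K\to\cF_1(n)\rtimes\Gamma$ whose restriction to $G_L$ is
\begin{equation}
\label{first}
g\mapsto\sum_{\sigma,j,i}\psi_{j,i}(\sigma^{-1}g\sigma)\,\sigma e_{j,i}.
\end{equation}
It is a Scholz homomorphism, by properties (1)--(3) of Lemma \ref{spin}.

\begin{prop}
\label{shaf}
For every $\nu\le c$ and $n'\ge1$ there is an $n$ with the following property.
For every system of size $n$, there is a contraction $\alpha$ from $n$ to $n'$
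such that $\alpha_*\Theta_1$ lifts to a Scholz homomorphism
$G_K\to\cF_\nu(n')\rtimes\Gamma$.
\end{prop}

\begin{proof}
The case $\nu=1$ is clear. Contractions take Scholz homomorphisms to Scholz
homomorphisms. By induction it suffices to show that if $1\le\nu<c$ and $n$ is
large in terms of $n'$, then every Scholz homomorphism $\Theta$ to
$\cF_\nu(n)\rtimes\Gamma$ has a contraction to $n'$ with a Scholz lift to level
$\nu+1$. We contract twice, from $n$ to $n''$ to $n'$, choosing first $n''$ and
then $n$ by Lemma \ref{shrink}. Write $Z=Z_{\nu+1}$.

\medskip\noindent{\em Step 1: a global lift.}
At each place $\Theta$ has a local lift of the required kind. For $v\in S$ this
follows from (S1), and at an unramified prime there is an unramified lift. At a
ramified $v\notin S$, some Frobenius element is killed by $\Theta$. Send it to
$1$, and lift the image of a generator of tame inertia arbitrarily. This
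respects the tame relation, because $\cF_{\nu+1}$ has exponent dividing $\ell^c$
and $\mathbf{N}v\equiv1\pmod{\ell^c}$.

Thus the obstruction $o\in H^2(K,Z(n))$ to a global lift is everywhere locally
trivial. The obstruction for $\alpha_*\Theta$ is $\alpha_*o$. This has degree at
most $\nu+1<k$ in $\alpha$, and lies in the finite group of locally trivial
classes in $H^2(K,Z(n''))$. By Lemma \ref{shrink}, after a contraction to $n''$
we may assume that $\Theta$ has a lift $\tilde\Theta$. Every lift is surjective,
since $Z$ lies in the Frattini subgroup.

\medskip\noindent{\em Step 2: local conditions.}
Let $\Sigma$ consist of $S$ and the primes where $\tilde\Theta$ ramifies. For
$v\in\Sigma$, the local lift described in Step 1 differs from $\tilde\Theta$ by a
class $y_v\in H^1(K_v,Z(n''))$. Put $Z'=\Hom(Z(n'),\bmu_\ell)$. For a cocycle
$\xi:\cF_1(n')\rtimes\Gamma\to Z'$ define
$$
\Psi(\alpha)(\xi)=\sum_{v\in\Sigma}
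\inv_v\bigl(\alpha_*y_v\cup(\xi\circ\alpha_*\Theta)\bigr).
$$
The cocycle $\xi\circ\alpha_*\Theta$ is affine in $\alpha$, so $\Psi$ has degree
at most $\nu+2<k$. Its target is a finite group depending only on $n'$. Choose a
contraction with $\Psi(\alpha)=0$, and let $N$ be the field cut out by
$\alpha_*\Theta$.

Let $\mathcal{P}$ be the set of admissible primes outside $\Sigma$ that split
completely in $N$. A class in $H^1(K,Z')$ that is locally trivial at
$\mathcal{P}$ vanishes on $G_N$, by Chebotarev's theorem and the disjointness of
$L'$ from $\ell$-extensions of $L$. It is therefore inflated from
$\cF_\nu(n')\rtimes\Gamma$. As $\cF_\nu(n')$ acts trivially on $Z'$, it has the
form $\xi\circ\alpha_*\Theta$. By Poitou--Tate duality \cite[(9.2.2)]{NSW}, some
class in $H^1(K,Z(n'))$ unramified outside $\Sigma\cup\mathcal{P}$ restricts to
$\alpha_*y_v$ for all $v\in\Sigma$. Twist $\alpha_*\tilde\Theta$ by it. The result
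satisfies (S1) and (S2), except that $D_v$ and $I_v$ may have different images
for finitely many $v\in\mathcal{P}$.

\medskip\noindent{\em Step 3: the remaining primes.}
Let $v$ be such a prime, $\q$ a prime of $L$ above it, and $z\in Z(n')$ the
image of a Frobenius element at $\q$. Let $\tilde N$ be the field cut out by the
current lift, and enlarge $\Sigma$ to contain its ramified primes. Let
$\varepsilon$ be the idele supported at $\q$ whose component is a unit with
Kummer character $-1$ on Frobenius.

The field $\tilde N\cap L_\Sigma$ is elementary abelian over $L$, so it lies in
$N$ and is unramified at $\q$. Hence we may apply Lemma \ref{spin} with
$\Omega\supset\tilde N$ and $\tau'$ trivial on $\tilde N$. Twist the lift by the
corestriction from $L$ to $K$ of $\psi\cdot z$. This kills the chosen Frobenius
element at $v$, and changes nothing at the other places of $\Sigma$, up to
conjugacy. At each new prime $\QQ_i$, the decomposition and inertia groups both
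have image $\langle z\rangle$. Repeating this for each exceptional $v$ completes
the proof.
\end{proof}

\section{Lowering the Selmer rank}
\label{twist}

Suppose $A$ satisfies $(H_\ell)$. Let $P$ be a normal $\ell$-subgroup of a finite
group $G$, and $\varphi:G_K\to G$ a homomorphism whose kernel maps onto
$\G_\ell$. Choose $\tau\in\ker\varphi$ as in condition (a), and replace it by its
prime-to-$\ell$ part. Then $\tau$ fixes $\bmu_{\ell^\infty}$, and $\tau-1$ is
invertible on every $\tau$-stable lattice in a sum of copies of $V_\ell A$.

Let $c\ge1$ bound the length of the lower $\ell$-central series of $P$. Let $L$
be the compositum of $K(\bmu_{\ell^c})$, the field cut out by $\varphi$, and the
subfield of $K(A[\ell])$ fixed by all conjugates of $\tau$. With $L'=L(A[\ell])$
we are in the setting of \S\ref{nilp}. Take $S$ as there, containing the primes
of bad reduction.

Suppose $\Theta(g)=(\theta(g),g|_L)$ is a Scholz homomorphism to
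$\cF_c(1)\rtimes\Gamma$. Any $k$ elements of $P$ are the images of the
$e_{j,1}$ under a $\Gamma$-homomorphism $f:\cF_c(1)\to P$, where $\Gamma$ acts
on $P$ through $\varphi$. Then
\begin{equation}
\label{phif}
\varphi_f(g)=f(\theta(g))\,\varphi(g)
\end{equation}
is a homomorphism $G_K\to G$, and it is $P$-conjugate to $\varphi$ on $D_v$ for
$v\in S$.

Assume for the rest of this section that $\varphi$ is surjective, so that $G_K$
maps onto $\G_\ell\times G$. Let $M=P'/P''$ be a chief factor of $G$ with
$P'\le P$. Let $\zeta$ be a primitive $\ell$-th root of unity,
$\O=\Z_\ell[\zeta]$ and $\pi=\zeta-1$. Let $\bk$ be a finite extension of
$\Q_\ell(\zeta)$ that splits $G$ and $V_\ell A$.

Let $\cW$ be the finite collection of representations
$W=V\otimes(\rho\circ\varphi)$ over $\bk$, where $V$ is an irreducible
constituent of $V_\ell A\otimes\bk$ and $\rho$ is an irreducible representation
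of $G/P''$ nontrivial on $M$. These are absolutely irreducible, and $\cW$ is
stable under $W\mapsto W^\vee(1)$. Put $r_M(\varphi)=\sum_{W\in\cW}h_f(W)$.

\begin{prop}
\label{desc}
Suppose some $W\in\cW$ violates Theorem \ref{rel}(3). Then there is a
homomorphism $\varphi'$, congruent to $\varphi$ modulo $P'$ and $P$-conjugate to
$\varphi$ on $D_v$ for $v\in S$, with $r_M(\varphi')<r_M(\varphi)$.
\end{prop}

We assume the hypothesis of Proposition \ref{desc}, and prove it after four
lemmas. For $\mu\in\Hom(M,\Fl)$, let $W_\mu$ be the subspace of $W$ where
$m\in M$ acts by $\zeta^{\mu(m)}$, and let $F_\mu\subset L$ be the fixed field of
the stabilizer of $\mu$. If $W_\mu\ne0$, then $W$ is induced from the
$G_{F_\mu}$-representation $W_\mu$, so $h_f(W)=h_f(W_\mu)$.

\begin{lem}
\label{bal}
For $W\in\cW$ we have $h_f(W)=h_f(W^\vee(1))$.
\end{lem}

\begin{proof}
Let $B=\mathrm{Res}_{L/K}A$. By Faltings, $W$ is cut out of
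$V_\ell B\otimes\bk$ by an idempotent in $\End_K(B)\otimes\bk$. By the Euler
characteristic formula \cite[II.2.2]{FP}, $h_f(W)-h_f(W^\vee(1))$ is the
difference of the ranks of this idempotent on $\mathrm{Lie}(B)\otimes_\Q\bk$ and
on $\bigoplus_{v\mid\infty}H_1(B(\bar K_v),\Q)^{D_v}\otimes\bk$. These two
rational representations of $\End_K(B)$ are isomorphic, since over $\mathbf{R}$
both become $\bigoplus_{v\mid\infty}\mathrm{Lie}\,B(K_v)$.
\end{proof}

\begin{lem}
\label{form}
There exist
\begin{itemize}
\item an $\O$-lattice $\bT=\bigoplus_\mu\bT_\mu$ with an action of $G_K$, such
that $\bT\otimes_\O\bk$ is a direct sum of members of $\cW$ with its grading;
\item a cocycle $\ba:G_K\to\bT$ with $\ba(\tau)=0$, whose class lies in $H^1_f$;
\item a $G_K$-equivariant pairing $\beta:\bT\times\bT\to\O(1)$;
\item a nonzero $\lambda\in\Hom(M,\Fl)$, and elements $s,s'\in G_L$,
\end{itemize}
with the following property. Put
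$\beta_\mu(g,g')=\beta(\ba_\mu(g),\ba_{-\mu}(g'))$. For infinitely many $k$ there
are $m_1,\dots,m_k\in M$ such that
\begin{equation}
\label{kappa}
\kappa=\sum_{\mu\in G_K\lambda}\mu(m_1)\cdots\mu(m_k)
\bigl(\beta_\mu(s,s')+(-1)^k\beta_\mu(s',s)\bigr)
\end{equation}
is nonzero in $\O(1)/\pi=\bmu_\ell$.
\end{lem}

\begin{proof}
Let $W$ violate Theorem \ref{rel}(3). By Lemma \ref{bal} there are nonzero
Selmer classes for both $W$ and $W^\vee(1)$. If $W$ is symplectic then
$h_f(W)\ge2$, and we choose them nonproportional. Represent the pair by the
cocycle $\ba$ with values in $W\oplus W^\vee(1)$ that vanishes at $\tau$. The
$\bk$-span of its values is a subrepresentation. It is either everything or, with
$W$ not symplectic, the graph of an isomorphism. In both cases the symmetric
form
$$
\omega\bigl((x,x^\vee),(y,y^\vee)\bigr)=\langle x,y^\vee\rangle+\langle y,x^\vee\rangle
$$
is nonzero on this span.

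Let $\bT$ be the $\O$-span of all the components $\ba_\mu(g)$, for $g\in G_K$.
It is $G_K$-stable. We will use the identity
\begin{equation}
\label{conj}
\sigma\ba(g)=\ba(\sigma g\sigma^{-1})+(\sigma g\sigma^{-1}-1)\ba(\sigma).
\end{equation}
With $g=\tau$ it shows that $\ba(\sigma)$ lies in the span of $\ba(G_L)$. So
$\bT_\mu$ is spanned by $\ba_\mu(G_L)$. Compose $\omega$ with a suitable
$\Q_\ell(\zeta)$-linear functional on $\bk$, so that $\omega(\bT,\bT)=\O(1)$. As
$\omega$ is $M$-invariant, there are $\lambda$ and $s,s'\in G_L$ with
$\omega(\ba_\lambda(s),\ba_{-\lambda}(s'))\not\equiv0\pmod\pi$.

For $k\ge|M|$ let the $m_j$ run through all elements with $\lambda(m)=1$, with
repetitions. Then only multiples of $\lambda$ contribute to \eqref{kappa}.

If $\ell=2$, put $\beta(x,y)=\omega(ux,y)$ with $u$ as in condition (b). Since
$u$ is a $\Z_2$-combination of elements of $\ker\varphi$, it preserves each
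$\bT_\mu$. It commutes with $G_K$, and $\beta(x,y)+\beta(y,x)=\omega(x,y)$. Thus
$\kappa\equiv\omega(\ba_\lambda(s),\ba_\lambda(s'))\not\equiv0$.

If $\ell$ is odd, put $\beta=\omega$. Then
$\beta_\mu(s',s)=\beta_{-\mu}(s,s')$, so
$$
\kappa=\sum_{t\in\Fl^\times}n_t\,t^k\,\beta_{t\lambda}(s,s'),
$$
where $n_t$ is the number of elements of $\{t\lambda,-t\lambda\}$ in the orbit
of $\lambda$. Since $n_1$ is $1$ or $2$, the coefficient for $t=1$ is nonzero. By
Vandermonde, $\kappa\ne0$ for all large $k$ in some residue class modulo
$\ell-1$.
\end{proof}

We next present Selmer groups by matrices, as in \cite{nek,MRorg}. Let
$F=F_\mu$, and let $T$ be either $\bT_\mu$ or a $G_F$-stable $\O$-lattice in some
$W_\mu$. Let $\Sigma$ be the union of $S$ and finitely many admissible primes.
Suppose given a homomorphism from $G_{F,\Sigma}$ to a finite elementary abelian
$\ell$-group $\Delta$, trivial on the decomposition groups above $S$.

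For each place $v$ of $F$ above $S$, fix a free $\O$-module $U_v$ of finite rank
with a map to the cocycles $Z^1(D_v,T)$, whose image in cohomology is
$H^1_f(F_v,T)$, the preimage of $H^1_f(F_v,T\otimes\Q)$. For a finitely generated
$\O[\Delta]$-module $R$ put
$$
C(R)=\mathrm{Cone}\Bigl(C^\bullet(G_{F,\Sigma},T\otimes R)\oplus
\bigoplus_{v\mid S}(U_v\otimes R)[-1]\to
\bigoplus_{v\mid S}C^\bullet(D_v,T\otimes R)\Bigr)[-1].
$$

\begin{lem}
\label{matrix}
There are integers $d_1,d_2,e,h$, independent of $\Sigma$ and $\Delta$, and a
$d_2\times d_1$ matrix $\Phi$ over $\O[\Delta]$, such that:
\begin{enumerate}
\item $C(R)$ is functorially quasi-isomorphic to $\Phi:R^{d_1}\to R^{d_2}$,
placed in degrees $1$ and $2$;
\item for each character $\chi$ of $\Delta$, the kernel of $\Phi(\chi)$ has rank
$h_f(T\otimes\chi)+h$;
\item if $k>e$ and $\Phi(\chi)\equiv\Phi(1)\pmod{\pi^k}$, then
$h_f(T\otimes\chi)\le h_f(T)$. If equality holds, then
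$b\,\Phi(\chi)\,a\equiv0\pmod{\pi^{k+1}}$ for all vectors $a,b$ over $\O$ with
$\Phi(1)a=0$ and $b\,\Phi(1)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Above an admissible prime, Frobenius has no eigenvalue $1$ on $T/\pi$ or on its
Cartier dual. So the local cohomology of $T\otimes R$ vanishes there in all
degrees. It follows that $C(R)$ is built from the $U_v\otimes R$ and the
compactly supported cohomology complex of $G_{F,\Sigma}$. It also follows that
the cohomology of $C(\O)$ and $C(\Fl)$ does not depend on $\Sigma$.

Compactly supported cohomology is perfect and commutes with change of
coefficients \cite[\S1.6]{FK}. The complex $C(\Fl)$ has cohomology only in
degrees $1$ and $2$, because $T/\pi$ and its Cartier dual have no invariants. A
minimal complex over the local ring $\O[\Delta]$ gives (1). For (2), take $h$ to
be the sum of the ranks of $T^{D_v}$ for $v\mid\infty$ and of the kernels of the
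maps $U_v\to H^1(F_v,T)$.

Let $\pi^e$ kill the torsion in $H^2(C(\O))$. In suitable bases
$$
\Phi(1)=\begin{pmatrix}D&0\\0&0\end{pmatrix},\qquad
\Phi(\chi)=\begin{pmatrix}D+Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix},
$$
with $\pi^eD^{-1}$ integral and $Y_{ij}\equiv0\pmod{\pi^k}$. Then
$\pi^e(D+Y_{11})^{-1}$ exists and is integral, so the rank of the matrix has not
dropped. If it is unchanged, then $Y_{22}=Y_{21}(D+Y_{11})^{-1}Y_{12}$ is
divisible by $\pi^{2k-e}$. This proves (3).
\end{proof}

Let $\mathcal{T}$ be the finite list consisting of $\bT_\lambda$ and one stable
lattice in each nonzero $W_\mu$. Fix $k\ge c+3$ and $m_1,\dots,m_k$ as in Lemma
\ref{form}, with $k$ larger than the constant $e$ of every member of
$\mathcal{T}$.

Given a system of size $n$, let $x_{j,i}:G_K\to M$ be the cocycle obtained from
$\Theta_1$ by sending $e_{j,i}$ to $m_j$ and the other $e_{j',i'}$ to $0$. The
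$\mu\circ x_{j,i}$ are homomorphisms on $G_{F_\mu}$, trivial above $S$. Together
they map $G_{F_\mu}$ to $\Delta=\Fl^{kn}$. For $\alpha\in\mathcal{A}(n,1)$ and
$I\subset\{1,\dots,k\}$ put
\begin{equation}
\label{chi}
u_j=\sum_i\alpha_j(i)\,\mu\circ x_{j,i},\qquad\chi_I=\zeta^{\sum_{j\in I}u_j},
\end{equation}
and regard $\chi_I$ as a character of $\Delta$.

\begin{lem}
\label{cube}
Let $T=\bT_\lambda$ and $F=F_\lambda$. For every $n$ there is a system of size
$n$ with the following property. If $\alpha$ is a contraction from $n$ to $1$,
and $\Phi(\chi_I)\equiv\Phi(1)\pmod{\pi^k}$ for all $I$, then
$h_f(T\otimes\chi_I)<h_f(T)$ for some $I$.
\end{lem}

\begin{proof}
{\em Step 1: the system.}
For $j<k$, construct $\psi_{j,i}$ with $\tau'=\tau$, and with $\Omega$
containing the field cut out by $\bT/\pi$ and $\ba\bmod\pi$. Choose
$\gamma_{j,i}$ in the inertia group of one of its primes $\QQ$, with
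$\psi_{j,i}(\gamma_{j,i})=1$. Let $S'$ be the union of $S$ and all the primes
used so far. Writing $[x,y]=xyx^{-1}y^{-1}$, put
$$
g_i=[\gamma_{1,i},[\gamma_{2,i},\dots,[\gamma_{k-2,i},s]\dots]],\qquad
g_i'=[\gamma_{k-1,i},s'],\qquad z_i=[g_i,g_i'].
$$
The element $z_i$ is trivial on $L'$ and on every abelian extension of $L$, so
we may construct $\psi_{k,i}$ with $\tau'=z_i\tau$. In doing so, take $\Omega$
so large that every $\Fl$-representation of $G_{F,S'}$ of dimension
$2^{k-1}\rank T+2$ is trivial on $G_\Omega$. This is possible by Hermite's
theorem.

\medskip\noindent{\em Step 2: the top coefficient.}
The class of $\ba_\lambda$ in $H^1_f(F,T)$ comes from a vector
$a\in\ker\Phi(1)$. The cocycle $\beta(\,\cdot\,,\ba_{-\lambda})$ gives a Selmer
class for $\Hom(T,\O(1))$. By Poitou--Tate duality it defines an $\O$-valued
functional on $H^2_c(T)$ that kills the images of the $U_v$. This is a row
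vector $b$ with $b\,\Phi(1)=0$.

Let $R'=\Fl[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$, on which $\Delta$ acts through
$\prod_j(1+u_jt_j)$, and write the image of $\Phi$ as $\sum_J\Phi_Jt_J$, where
$t_J=\prod_{j\in J}t_j$. Evaluation on elements of $\Delta$ shows that
$$
\sum_{I\subset J}(-1)^{|J-I|}\Phi(\chi_I)\equiv\pi^{|J|}\Phi_J\pmod{\pi^{|J|+1}}.
$$
Our hypothesis therefore gives $\Phi_J=0$ for $0<|J|<k$. Let
$X=\Phi_{\{1,\dots,k\}}$. If the conclusion of the lemma failed, Lemma
\ref{matrix}(3) would give $bXa=0$. We will show that
\begin{equation}
\label{goal}
bXa=\pm\log\kappa.
\end{equation}

\medskip\noindent{\em Step 3: reciprocity.}
Let $R=R'/t_k$ and $Y=T\otimes R$, and let $\mathrm{top}:R\to\Fl$ extract the
coefficient of $t_1\cdots t_{k-1}$. The pairing $\mathrm{top}(rr')$ identifies the
Cartier dual $Y^*$ with $\Hom(T,\O(1))\otimes R$, where $\Delta$ acts through the
inverse character.

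Over $R$ the matrix $\Phi$ is constant. Hence $a\otimes1$ lies in $H^1(C(R))$,
and $b\otimes\mathrm{top}$ is a functional on $H^2(C(R))$. The first gives a
cocycle $\tilde a$ with values in $Y$. By duality, the second gives a cocycle
$\tilde b$ with values in $Y^*$. We choose them to reduce to $\ba_\lambda$ and
$\beta(\,\cdot\,,\ba_{-\lambda})$ modulo the maximal ideal.

Both are locally coboundaries above admissible primes, so they factor through
$G_{F,S'}$. Above $S$, the class of $\tilde a$ comes from $U_v\otimes R$, which
$\tilde b$ annihilates. Thus $\tilde a\cup\tilde b$ is everywhere locally
trivial. As the $S$-class group of $F$ is trivial,
$\tilde a\cup\tilde b=d\eta$ for a cochain $\eta:G_{F,S'}\to\bmu_\ell$. The
triple $(\tilde a,\tilde b,\eta)$ defines a block triangular representation of
dimension $\dim Y+2$, so it factors through $\Gal(\Omega/F)$.

The connecting map of $0\to t_kR\to R'\to R\to0$ sends $a\otimes1$ to
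$t_1\cdots t_{k-1}Xa$. On cochains it gives $\pm u_k\cup\tilde a$, with zero
components above $S$, because $u_k$ vanishes on the decomposition groups there.
Above $\Sigma-S$ write $\tilde a|_{D_v}=dw_v$. Then $-u_k\cup w_v$ is a local
primitive of $u_k\cup\tilde a$, while $-u_k\cup\eta$ is a global primitive of
$u_k\cup\tilde a\cup\tilde b$. By the definition of the Poitou--Tate pairing,
\begin{equation}
\label{recip}
bXa=\pm\sum_{v\mid\Sigma-S}\inv_v(u_k\cup\vartheta_v),\qquad
\vartheta_v=w_v\cup\tilde b-\eta,
\end{equation}
with invariants taken in $\Fl$.

The character $u_k$ is locally trivial above $S'$, so only the primes of the
$\psi_{k,i}$ contribute. At these $\vartheta_v$ is unramified. The corresponding
term is, up to a universal sign, $u_k(\iota)$, where $\iota\in I_v$ is any element
on which the tame character $I_v\to\bmu_\ell$ takes the value
$\vartheta_v(\mathrm{Frob}_v)$.

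\medskip\noindent{\em Step 4: evaluation.}
Let $\QQ$ be one of the $\ell+1$ primes of $\psi_{k,i}$. The primes $v$ of $F$
above $\QQ\cap K$ lie below the $\sigma\QQ$, for $\sigma\in G_F\backslash G_K$.
They correspond to the characters $\mu=\lambda\circ\sigma$ in the orbit of
$\lambda$. Write ${}^\sigma g=\sigma g\sigma^{-1}$ and
$c_j=\alpha_j(i)\mu(m_j)$. By \eqref{first}, the term of \eqref{recip} at $v$ is,
up to the universal sign,
\begin{equation}
\label{term}
c_k\log\bigl(\sigma^{-1}\vartheta_v(\mathrm{Frob}_v)\bigr).
\end{equation}

On $\Omega$ we have $\mathrm{Frob}_v={}^\sigma z_i\,{}^\sigma\tau$. The elements
$g={}^\sigma g_i$ and $g'={}^\sigma g_i'$ act trivially on $Y$, since the
conjugates of the $\gamma_{j,i}$ act by scalars. So $\tilde a$ and $\tilde b$
vanish at ${}^\sigma z_i=[g,g']$. The formula for $\vartheta_v$ defines a
homomorphism on the group of $x\in G_L$ with $\tilde a(x)=(x-1)w_v$. This group
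contains ${}^\sigma z_i$, and hence ${}^\sigma\tau$. The order of ${}^\sigma\tau$
is prime to $\ell$, so it is killed by $\vartheta_v$. Using
$d\eta=\tilde a\cup\tilde b$, we obtain
\begin{equation}
\label{comm}
\vartheta_v(\mathrm{Frob}_v)=-\eta([g,g'])
=\langle\tilde a(g),\tilde b(g')\rangle-\langle\tilde a(g'),\tilde b(g)\rangle.
\end{equation}

For $j<k$ the element $\gamma={}^\sigma\gamma_{j,i}$ acts on $Y$ by $1+c_jt_j$
and on $Y^*$ by $1-c_jt_j$. On its decomposition group $\tilde a$ is a
coboundary $dw$. The Frobenius there was chosen to be ${}^\sigma\tau$, so
\eqref{conj} shows that $w$ reduces to $-\ba_\lambda(\sigma)$. For $x\in G_L$ the
cocycle relation gives
$$
\tilde a([\gamma,x])=(\gamma-1)\bigl(\tilde a(x)-(x-1)w\bigr).
$$
When $x={}^\sigma s$, the last factor reduces to $\sigma\ba_\mu(s)$, again by
\eqref{conj}. When $x$ acts trivially on $Y$, it is $\tilde a(x)$. Therefore
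\begin{align*}
\tilde a(g)&=c_1\cdots c_{k-2}\,t_1\cdots t_{k-2}\,(\sigma\ba_\mu(s)+\cdots),\\
\tilde a(g')&=c_{k-1}\,t_{k-1}\,(\sigma\ba_\mu(s')+\cdots),
\end{align*}
where the omitted terms have coefficients in the maximal ideal of $R$. The same
formulas hold for $\tilde b$, with $-c_j$ in place of $c_j$ and
$\beta(\,\cdot\,,\sigma\ba_{-\mu})$ in place of $\sigma\ba_\mu$. The omitted terms
do not affect \eqref{comm}, so \eqref{term} equals
$$
-c_1\cdots c_k\log\bigl(\beta_\mu(s,s')+(-1)^k\beta_\mu(s',s)\bigr).
$$
Sum over $\mu$, over the $\ell+1$ primes $\QQ$, and over $i$. Since
$\sum_i\alpha_1(i)\cdots\alpha_k(i)=1$, we get \eqref{goal}. As $\kappa$ is
nontrivial, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{desc}]
Let $Y_0$ be the direct sum, over $T\in\mathcal{T}$ and
$I\subset\{1,\dots,k\}$, of the groups of $d_2\times d_1$ matrices over
$\O/\pi^k$. Choose $n'$ so that Lemma \ref{shrink} applies to maps
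$\mathcal{A}(n',1)\to Y_0$. Choose $n$ by Proposition \ref{shaf} with $\nu=c$,
and take the system of size $n$ given by Lemma \ref{cube}. We obtain a
contraction $\alpha'$ from $n$ to $n'$ such that $\alpha'_*\Theta_1$ has a Scholz
lift to level $c$.

For $\alpha''\in\mathcal{A}(n',1)$, form the characters \eqref{chi} for the
composite $\alpha=\alpha'\alpha''$. The matrices $\Phi(\chi_I)-\Phi(1)$ modulo
$\pi^k$ define a map $\mathcal{A}(n',1)\to Y_0$ that vanishes at $0$. It has
degree less than $k$, because every $k$-fold difference of a character with
values in $\langle\zeta\rangle$ is divisible by $\pi^k$. Choose a contraction
$\alpha''$ at which it vanishes. Then $\alpha$ is a contraction, and
$\alpha_*\Theta_1$ lifts to a Scholz homomorphism to $\cF_c(1)\rtimes\Gamma$.

For each $I$, define $\varphi_I$ by \eqref{phif}, where $f$ sends $e_{j,1}$ to a
lift of $m_j$ in $P'$ if $j\in I$, and to $1$ otherwise. Modulo $P''$, the
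homomorphism $\varphi_I$ is the twist of $\varphi$ by the cocycle
$\sum_{j\in I}\sum_i\alpha_j(i)x_{j,i}$. So replacing $\varphi$ by $\varphi_I$
replaces each $W_\mu$ by $W_\mu\otimes\chi_I$.

By Lemma \ref{matrix}(3), no term of $r_M$ increases. Since
$\bT_\lambda\otimes\bk$ is a direct sum of spaces $W_\lambda$, Lemma \ref{cube}
shows that for some $I$ one of the terms decreases.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{rel}}
\label{proofs}

The Frattini subgroup of the compact $\ell$-adic Lie group $\G_\ell$ is open. So
if $N/K$ is finite Galois and $G_N$ maps onto $\G_\ell$, then by Chebotarev's
theorem $\G_\ell$ is topologically generated by the Frobenius elements above
finitely many primes that split completely in $N$.

\begin{proof}[Proof of Theorem \ref{rel}]
Add to $S$ such a set of primes for the field cut out by $\varphi_0$. Then (1)
implies (2).

There is a surjective $\varphi$ satisfying (1). To see this, apply Proposition
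\ref{shaf} and \eqref{phif} to $\varphi_0$, with $k$ so large that $f$ can be
chosen surjective. Then $\varphi_f(G_L)=P$.

Let $P=P_0>P_1>\dots>P_r=1$ be part of a chief series of $G$, and put
$M_i=P_{i-1}/P_i$. Among the surjective $\varphi$ satisfying (1), choose one for
which $(r_{M_1}(\varphi),\dots,r_{M_r}(\varphi))$ is lexicographically least.
Suppose that (3) fails for some $\rho$, and let $i$ be least with $\rho$ trivial
on $P_i$. Apply Proposition \ref{desc} to $M_i$, after adding to $S$ primes
whose Frobenius classes under $\varphi$ exhaust the conjugacy classes of $G$.
The image of the resulting $\varphi'$ meets every conjugacy class, so $\varphi'$
is surjective. It satisfies (1), has the same $r_{M_j}$ for $j<i$, and has
smaller $r_{M_i}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that if $A$ satisfies $(H_2)$, then for every $\ell$ no
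constituent $V$ of $V_\ell A\otimes\bar\Q_\ell$ is isomorphic to $V^\vee(1)$. Let
$Z$ be the center of $\End_K(A)\otimes\Q$. By Faltings, $Z\otimes\Q_\ell$ is the
center of the $\Q_\ell$-span of $\G_\ell$. The involution $*$ induces the Rosati
involution on it. That involution is trivial on the totally real factors of $Z$
and is complex conjugation on the CM factors. On a totally real factor,
condition (b) would give $u=1/2$, which is not integral. So all the factors are
CM fields, and $Z$ acts on $V$ and $V^\vee(1)$ through different characters.

Next we show, by induction on $|G|$, that for every finite $S$ there is a
$G$-extension $N/K$, split completely at $S$, with $\rank A(N)=\rank A(K)$. The
trivial group starts the induction. In a nontrivial solvable group the Fitting
subgroup is not contained in the Frattini subgroup. So $G=PH$, where $P$ is a
normal $\ell$-subgroup for some $\ell$ and $H$ is a proper subgroup.

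Enlarge $S$ so that its Frobenius elements generate $\G_\ell$, and let $N_0/K$
be an $H$-extension given by induction. Apply Theorem \ref{rel} to
$\varphi_0:G_K\to H\subset P\rtimes H$. We get a $(P\rtimes H)$-extension
$N_1\supset N_0$, split completely at $S$.

If some $W=V\otimes\rho$ as in Theorem \ref{rel}(3) were symplectic, then
$V\cong V^\vee(1)$ and $\rho\cong\rho^\vee$, because $G_K$ maps onto
$\G_\ell\times(P\rtimes H)$. The first is impossible if $|G|$ is even. The
second is impossible if $|G|$ is odd, since a group of odd order has no
nontrivial real irreducible character. Hence $P$ acts trivially on
$H^1_f(N_1,V_\ell A)$, which contains $A(N_1)\otimes\Q_\ell$. Thus
$$
\rank A(N_1)=\rank A(N_0)=\rank A(K).
$$
The quotient $G$ of $P\rtimes H$ gives the required field $N$.

It remains to pass from ranks to points. Put into $S$ two primes of good
reduction with different residue characteristics. Then the order of
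$A(N)_{\mathrm{tors}}$ divides an integer $m$ independent of $N$. Add primes
whose Frobenius elements generate $\Gal(K(A[m])/K)$. Then
$A(N)_{\mathrm{tors}}=A(K)_{\mathrm{tors}}$, and this group has order prime to
$|G|$ by condition (a). For $x\in A(N)$, the map $\sigma\mapsto\sigma x-x$ is a
homomorphism $G\to A(K)_{\mathrm{tors}}$, so it is zero. Therefore $A(N)=A(K)$.

Finally, given finitely many such fields, we obtain a new one by adding to $S$,
for each of them, a prime that does not split completely in it.
\end{proof}

\end{document}
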